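\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newcommand{\MSO}{\textsf{MSO}}
\newcommand{\MSOSI}{\textsf{MSOSI}}
\newcommand{\LEX}{\textsf{Lex}}
\newcommand{\NMT}{\textsf{NMT}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Forbidden patterns for lexicographic transductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filiot, Lhote and Reynier proved that nested marble transducers of level $k$ compute the same functions as the \MSO{} set interpretations whose order is exactly the $k$-lexicographic one. We replace this syntactic hypothesis by an intrinsic condition on an arbitrary definable order, and show that the condition is decidable.

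A word-to-word set interpretation can be made $k$-lexicographic by a regular renaming of its output positions if and only if it can be simulated by a nested marble transducer of level $k$, if and only if it does not contain arbitrarily large grids nested $k$ times. Some $k$ works if and only if two explicit patterns have bounded size. We give an algorithm which decides whether such a $k$ exists and computes the least one. This solves, in origin semantics, the membership problem for lexicographic transductions and for every level of their hierarchy. The main tool is a theorem stating that the orbits of a definable monotone map on a definable linear order can be approximated by a definable set.
\end{abstract}

\begin{IEEEkeywords}
transducers, MSO set interpretations, automatic structures, origin semantics, membership problems
\end{IEEEkeywords}

\section{Introduction}

\subsubsection{Lexicographic transductions within \MSOSI}
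An \MSO{} set interpretation (\MSOSI)~\cite{CL07} names each position of its output by an annotation of its input, and orders these names by an \MSO{} formula. Extending B\'ar\'any's hierarchy of automatic $\omega$-words~\cite{Bar08}, Filiot, Lhote and Reynier~\cite{FLR} studied the interpretations whose names have $k$ tracks, compared one after the other, each from right to left. Their main theorem gives four presentations of the resulting class $\LEX_k$, among which nested marble transducers of level $k$. The first level is the class of copyful streaming string transducers~\cite{DFG20,FLR}.

Colcombet, Lhote and Ohlmann~\cite{CLO} have since found machine models for all word-to-word \MSOSI, and proved that inverse images of regular languages under them are regular. So both classes have machine descriptions. These descriptions do not tell us when a given interpretation can be put in lexicographic form, nor how many tracks it then needs.

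\subsubsection{On recognising lexicographic orders}
Computing the level of a function of $\LEX$ is an open problem of~\cite{FLR}, even for the first level. We address this problem in origin semantics~\cite{Boj14}, that is, we keep track of which name produces which output position. We call two interpretations \emph{recodings} of each other if they define the same function and a finite automaton can check that two names denote the same position. This is a synchronous form of B\'ar\'any's equivalence of automatic presentations~\cite{Bar06}. Renamings of this kind are also used to minimise the dimension of interpretations of polynomial growth~\cite{Boj23,GLN}.

\begin{question}\label{q:main}
Which word-to-word \MSOSI{} have a $k$-lexicographic recoding? Can one compute the least such $k$, and decide whether there is one?
\end{question}

\subsubsection{Contributions}
We answer Question~\ref{q:main} completely. The obstruction is a \emph{grid}: a set of names $l_ar_b$ in which the left half $l_a$ is more significant than the right half $r_b$. Grids can be nested by using grids in place of names.

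Our first result (Theorem~\ref{thm:main}) is that an interpretation has a $k$-lexicographic recoding iff a nested marble transducer of level $k$ simulates it, iff its grids of depth $k$ have bounded size. The characterization of~\cite{FLR} thus extends from one particular order to all orders that avoid a pattern, and up to recoding no weaker hypothesis is possible. The proof rests on the existence of \emph{definable nets} (Theorem~\ref{thm:net}).

Our second result (Theorem~\ref{thm:cubes}) describes by two forbidden patterns the interpretations with no lexicographic recoding at all. The third (Theorem~\ref{thm:compute}) is that the least $k\in\{1,2,\dots,\infty\}$ is computable from an arbitrary word-to-word \MSOSI. We do not settle the variant in which any interpretation of the same function may be used; see Section~\ref{sec:disc}.

The closest precedent is the minimisation of the number of passes of sweeping transducers, by Baschenis, Gauwin, Muscholl and Puppis~\cite{BGMP}. Their sequences of inversions play the role of our nested grids. Their result does not need origins, but concerns linear growth only. Definable orders are analysed in~\cite{BKL} for tuples of positions and in~\cite{CLO} for annotations; we do not use these results. We borrow combs from the study of Ramsey quantifiers~\cite{Rub08,BGLZ}, and the selection of minima in sliding windows from string algorithms~\cite{SWA}. Our algorithms end with a call to Colcombet's theorem on cost monadic logic~\cite{Col13}.

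\subsubsection{Outline of the paper}
Section~\ref{sec:prel} fixes notation and Section~\ref{sec:grids} introduces grids. Nets are built in Section~\ref{sec:nets} and give the characterization in Section~\ref{sec:char}. Section~\ref{sec:compute} computes the level; two of its lemmas are proved in the Appendix.

\section{Annotations and transducers}\label{sec:prel}

\paragraph{Annotations}
Let $u\in\Sigma^n$ be an input word. An \emph{annotation} is a word of length $n$ over a finite alphabet. A tuple of annotations is identified with its convolution $z_1\otimes\dots\otimes z_r$, of which the $z_j$ are the \emph{tracks}. A \emph{cut} $i\in\{0,\dots,n\}$ splits an annotation into its \emph{prefix}, of length $i$, and its \emph{suffix}. A \emph{segment} is a nonempty set of consecutive positions of $u$. Positions and cuts are coded as annotations. We write $[K]=\{1,\dots,K\}$.

\paragraph{Definability}
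A relation between $u$ and some annotations is \emph{definable} if the corresponding convolutions form a regular language, or equivalently an \MSO{} definable one. Definable relations are closed under Boolean operations and quantification over annotations. Any fixed number of annotations can be added to the input as \emph{parameters}. The words ``bounded'' and ``constant'' always mean independent of the input and of the parameters. We use our lemmas with parameters without further notice.

For a definable relation we fix a DFA and a morphism into a finite monoid that recognise it. They give a \emph{state} to each prefix of a tuple and a \emph{type} to each factor. Membership in the relation is unaffected if a prefix is replaced by one with the same state, or a factor by one with the same type, over the same positions of $u$.

We use Ramsey's theorem for pairs, and its bipartite form: for a fixed number of colours and $K'$ large enough, every colouring of $[K']^2$ is constant on some $K$ rows times $K$ columns.

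\paragraph{Automatic transducers}
As in~\cite{FLR}, we present a word-to-word \MSOSI{} as an \emph{automatic transducer} $T$. It consists of a regular domain, a definable set $V_u\subseteq B^{|u|}$ of \emph{configurations} (empty outside the domain), a definable linear order $<$ on $V_u$, and a definable labelling of $V_u$ by output letters. The word $f_T(u)$ lists the labels in increasing order. An \emph{interval} is a set $[x,y]\subseteq V_u$ with $x\le y$, coded by $x\otimes y$.

\begin{lemma}\label{lem:inter}
Let $s$ be the number of states of the DFA for $<$. If $x_1<y_1<\dots<x_t<y_t$ and, at some cut, the $x_a$ share their suffix and the $y_a$ share their prefix, then $t\le s$.
\end{lemma}
\begin{proof}
Write $x_a=l_ar$ and $y_b=lr_b$. Since $x_a<y_b$ iff $a\le b$, the prefixes $l_a\otimes l$ have distinct states.
\end{proof}

\paragraph{Lexicographic transducers}
Words of equal length over an ordered alphabet are compared at the \emph{rightmost} position where they differ. This is the \emph{lexicographic} order. The \emph{$k$-lexicographic} order compares words with $k$ tracks lexicographically on the first track where they differ. An automatic transducer is $k$-lexicographic if $<$ is such an order. These transducers define the class $\LEX_k$, and $\LEX$ is the union of these classes~\cite{FLR}.

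\begin{definition}[Recoding and level]
An automatic transducer $T'$ is a \emph{recoding} of $T$ if $f_{T'}=f_T$ and the order isomorphism between their configurations is definable. The \emph{level} of $T$ is the least $k\ge1$ such that $T$ has a $k$-lexicographic recoding, and $\infty$ if there is none.
\end{definition}

Thus $T$ has level at most $k$ iff some definable map from $V_u$ to a $k$-lexicographic order is strictly increasing. Indeed, the image of such a map, with the transported labels, is a recoding.

\paragraph{Nested marble transducers}
We recall the model of~\cite{FLR}. A $0$-\NMT{} runs a DFA and emits at most one letter. For $k\ge1$, a $k$-\NMT{} is a deterministic two-way transducer that starts at the right end of ${\vdash}u{\dashv}$. Every left move drops a coloured marble and every right move lifts one, so the marbles occupy exactly the positions from the head to the right end. On $\vdash$, it calls a $(k-1)$-\NMT{} on the input annotated by the marbles. States may be passed in both directions.

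The \emph{snapshot} of an emitted letter is the following annotation. For $j\le k$, track $j$ holds the marbles of the $j$-th machine from the top, with its state written under its head; it is blank if that machine is not running. One more track gives, at the first position, the index of the letter in the word being emitted. Data on end markers are stored in the first and last positions. We say that $M$ \emph{simulates} $T$ if it computes $f_T$ and the correspondence between the snapshot of each output letter and its configuration in $T$ is definable.

\section{Nested grids}\label{sec:grids}

\subsubsection{Arrays and grids}
Fix an automatic transducer $T$. A \emph{family} is a definable set $Z$ of annotations, called \emph{objects}, with two designated tracks holding configurations $\lo(z)\le\hi(z)$. The \emph{span} of $z$ is $[\lo(z),\hi(z)]$. An interval \emph{contains} $z$ if it includes its span. We write $z\ll z'$ if $\hi(z)<\lo(z')$. Configurations form a family $V$, with $\lo=\hi$, and intervals form a family too.

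\begin{definition}[Arrays and grids]
A \emph{$K$-array} of $Z$ at cut $i$ consists of objects $z_{a,b}=\lambda_a\rho_b\in Z$, for $a,b\in[K]$, with $|\lambda_a|=i$ and
\[
z_{1,1}\ll\dots\ll z_{1,K}\ll z_{2,1}\ll\dots\ll z_{K,K}.
\]
The $K$-arrays of $Z$, at all cuts, form a family: an array is the convolution of its entries, and its span is $[\lo(z_{1,1}),\hi(z_{K,K})]$. Let $Z^{0,K}=Z$, and let $Z^{m+1,K}$ be the family of $K$-arrays of $Z^{m,K}$. An \emph{$(m,K)$-grid} is an object of $V^{m,K}$. We call $m$ its depth and $K$ its size.
\end{definition}

The \emph{cells} of an array are the spans of its entries. They form an array of intervals at the same cut. For $K\le K'$, an object of $Z^{m,K'}$ restricts to one of $Z^{m,K}$ by keeping the first $K$ rows and columns at every depth.

\begin{lemma}[Filling]\label{lem:fill}
For every family $Z$ and every $K$ there is $K'$ such that, if each cell of a $K'$-array contains an object of $Z$, then the span of the array contains a $K$-array of $Z$.
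\end{lemma}
\begin{proof}
Choose $z_{a,b}\in Z$ in the cell $I_{a,b}$. Colour $(a,b)$ by the state of $I_{a,b}\otimes z_{a,b}$ at the cut of the array, for the relation ``$z\in Z$ and $I$ contains $z$''. Keep $K$ rows and $K$ columns of one colour, and renumber them. The interval $I_{a,b}$ has the prefix of $I_{a,1}$ and the suffix of $I_{1,b}$. Hence the prefix of $z_{a,1}$ followed by the suffix of $z_{1,b}$ is an object of $Z$ contained in $I_{a,b}$. These objects form an array.
\end{proof}

An induction on $m$, applying Lemma~\ref{lem:fill} to $Z^{m,K}$, gives:

\begin{corollary}\label{cor:fill}
Suppose that the span of every $(m_0,K_0)$-grid contains an object of $Z$. For all $m,K$ there is $K'$ such that the span of every $(m_0+m,K')$-grid contains an object of $Z^{m,K}$.
\end{corollary}

\begin{corollary}\label{cor:inv}
If $T$ has grids of depth $m$ of all sizes, then so has every recoding $T'$ of $T$.
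\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:fill}, with $m_0=0$, to the family of pairs $x\otimes x'$ of corresponding configurations, and project on the tracks of $T'$.
\end{proof}

\subsubsection{Examples}
\begin{example}\label{ex:mirror}
Let $V_u=\{0,1\}^{|u|}$, ordered with the most significant bit on the \emph{left}. Splitting a long input into $2m$ segments and choosing $K$ values in each gives an $(m,K)$-grid. By Theorem~\ref{thm:main} below, the level is $\infty$.
\end{example}

\begin{example}
The cut of an inner array may depend on the outer indices. On inputs $w_1\#\cdots\#w_t\$v$, let a configuration choose an index $p$, a position $q$ of $v$, and two positions $r<r'$ of $w_p$. Compare $p$, then $q$, then $r$, then $r'$. There are grids of depth $2$ of all sizes: the outer array varies $(p,q)$ across $\$$, and the inner ones vary $(r,r')$ across the middle of $w_p$. Marking $p$ on one track, both $q$ and $r$ on a second, and $r'$ on a third gives a recoding. By Theorem~\ref{thm:main} the level is exactly $3$.
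\end{example}

\subsubsection{Nested marble transducers avoid grids}

\begin{proposition}\label{prop:lower}
If a $k$-\NMT{} simulates $T$, with $k\ge1$, then for some $K$ the transducer $T$ has no $(k,K)$-grid.
\end{proposition}
\begin{proof}
A halting deterministic machine never has the same state, head and marbles twice during one call. So distinct output letters have distinct snapshots, and snapshots form a recoding of $T$. By Corollary~\ref{cor:inv} we may assume that they are the configurations of $T$. There is a constant $c\ge1$ such that:
\begin{enumerate}[(a)]
\item at most $c$ configurations agree on tracks $1,\dots,k$;
\item for $j<k$ and any cut $i$, the configurations with prescribed tracks $1,\dots,j$ and a prescribed suffix of track $j+1$ form a union of at most $c$ intervals.
\end{enumerate}
Indeed, tracks $1,\dots,j$ determine either a single emitting transition or a single call of the next machine. This gives~(a). For~(b), consider one call. If $i=n$ the whole call is one interval. If the suffix shows the head, it determines the entire track, and again we get one interval. Otherwise, each period during which the head stays left of the cut with the prescribed marbles starts by a move from position $i+1$, and distinct periods start from distinct states.

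Let $K=c+1$. Take an $(m,K)$-grid, $m\ge1$, whose points agree on tracks $1,\dots,j$, with $j<k$. Let $x_{a,b}$ be the first point of its entry $(a,b)$. The $K$ points $x_{a,1}$ share their suffix, so two of them lie in one of the intervals of~(b). Hence the suffix of track $j+1$ is constant on some entire row $a$. The $K$ points $x_{a,b}$ of this row also share their prefix, so they agree on track $j+1$. By~(a), $j+1<k$. By~(b) at cut $0$, two of them lie in an interval on which tracks $1,\dots,j+1$ are constant. This interval contains an entry, which is an $(m-1,K)$-grid.

Starting from $m=k$ and $j=0$, the $k$-th application of this argument gives $k<k$.
\end{proof}

\section{Definable nets}\label{sec:nets}

To build a lexicographic recoding, we would like to cut $V_u$ greedily into minimal intervals having some property. This takes unboundedly many iterations of a definable map, so the result need not be definable. We show that an approximation is.

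A \emph{shift} is a definable non-decreasing map $\sigma:V_u\to V_u$ such that $x<\sigma(x)$ unless $x=\max V_u$. For $x\le y$, let $d(x,y)=d(y,x)$ be the least $t$ with $y\le\sigma^t(x)$, and call it the \emph{diameter} of $[x,y]$. Since $\sigma$ is non-decreasing, diameter is monotone under inclusion and $d$ is a metric. For fixed $t$, the relation $d(x,y)\le t$ is definable. A \emph{unit interval} is one of diameter at most $1$. An interval of diameter $t\ge1$ is covered by $t$ unit intervals.

A set $X\subseteq V_u$, given for every $u$, is \emph{dense} if the intervals that avoid it have bounded diameter. This holds in particular if every configuration is at bounded distance from $X$. It is \emph{sparse} if unit intervals contain boundedly many of its points. A \emph{net} is a definable set that is both dense and sparse.

\begin{theorem}\label{thm:net}
Every shift has a net.
\end{theorem}
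\begin{proof}
Assume $n\ge1$, since otherwise $|V_u|\le1$. Let $D=2s+1$, with $s$ as in Lemma~\ref{lem:inter}. Fix one morphism recognising the three relations $x<y$, $d(x,y)\le1$ and $d(x,y)\le D$ on configurations. By the type of a factor $v$ of a configuration we mean the type of $v\otimes v$.

A \emph{left step at cut $i$} goes from $x$ to $y$ if $x<y\le\sigma(x)$, their suffixes are equal, and their prefixes have the same type. It remains a left step when the common suffix is replaced by one of the same type. A configuration is \emph{left-stuck at $i$} if no left step at $i$ starts from it. It is then left-stuck at all smaller cuts. Exchanging prefixes and suffixes, but keeping $x<y$, defines \emph{right steps} and \emph{right-stuck}. A configuration that is right-stuck at $i$ is right-stuck at all larger cuts.

\smallskip
\emph{Claim 1. In a unit interval $W$, the configurations left-stuck at $i$ have boundedly many prefixes at $i$. Those right-stuck at $i$ have boundedly many suffixes at $i$.}

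Let $lr,l'r'\in W$ be left-stuck. Suppose that $l,l'$ have the same type and the same state for the relation $x\in W$, and that $r,r'$ have the same type. It suffices to show $l=l'$. Both $l'r$ and $lr'$ are in $W$. If $lr<l'r$, there is a left step from $lr$. If $l'r<lr$, then $l'r'<lr'$, and there is a left step from $l'r'$. So $l=l'$. The second statement is symmetric.

\smallskip
Let $S$ be the set of configurations that, for some position $p$, are left-stuck at $p-1$ and right-stuck at $p$. For $x\in S$, let $\pi(x)$ be the least such $p$. Both $S$ and $\pi$ are definable, and $\max V_u\in S$.

\smallskip
\emph{Claim 2. Every configuration $x$ is within distance $2D$ of $S$.}

A sequence of steps from $x$ that ends at distance more than $D$ visits $(\sigma^t(x),\sigma^{t+1}(x)]$ for every $0\le t\le D$. At a given cut, this cannot happen both for a sequence of left steps and for a sequence of right steps: taking points from the two sequences alternately would contradict Lemma~\ref{lem:inter}. There are no left steps at $0$ and no right steps at $n$. So there is a position $p$ such that sequences of left steps at $p-1$, and sequences of right steps at $p$, stay within distance $D$ of $x$.

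Write $x=lbr$, where $b$ is the letter at $p$. Maximal sequences of the two kinds end in some $l'br$ and $lbr'$. Here $l'$ has the type of $l$, and $r'$ has the type of $r$. Therefore $l'br'$ is a configuration, left-stuck at $p-1$ and right-stuck at $p$. Moreover $d(lbr,lbr')\le D$ gives $d(l'br,l'br')\le D$. This proves the claim.

\smallskip
\emph{The net.}
Let $x^+$ and $x^-$ be the largest and smallest configurations within distance $1$ of $x$. Let $F^+(x)$ be the first point of $S$ at or after $x^+$. Let $F^-(x)$ be the last point of $S$ at or before $x^-$, or $\min V_u$ if there is none. As $S$ is dense, $d(x,F^\pm(x))<E$ for a constant $E$.

Call $x\in S$ a \emph{forward record} if $\pi(x)\le\pi(y)$ for all $y\in S$ with $y\ge x$ and $d(x,y)\le E$. Define \emph{backward records} likewise, with $y\le x$. Let $X$ consist of the images of forward records by $F^+$ and of backward records by $F^-$. This set is definable.

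\smallskip
\emph{Density.}
For any $w$, the interval $W=[w,\sigma^{2E}(w)]$ contains $F^+(w)\in S$. Let $x$ minimise $\pi$ on $S\cap W$. The ball of radius $E$ around $x$ has diameter at most $2E$, so it cannot leave $W$ on both sides. Hence $x$ is a forward or a backward record, and $w$ is within distance $3E$ of $X$.

\smallskip
\emph{Sparseness.}
Suppose that a unit interval contains many distinct points $y_a=F^+(x_a)$, where the $x_a$ are forward records. The $x_a$ lie in an interval of bounded diameter, so after keeping a constant fraction of them they lie in a unit interval. Then $x_a\le x_b^+\le y_b$ and $d(x_a,y_b)\le E$ for all $a,b$. Consequently $\pi(x_a)\le\pi(y_b)$.

Let $p=\max_a\pi(x_a)$. All $x_a$ are right-stuck at $p$, and all $y_a$ are left-stuck at $p-1$. By Claim~1, after keeping a constant fraction again, we can write $x_a=l_ar$ and $y_a=lr_a$ at cut $p$. If $l_a\otimes l$ and $l_b\otimes l$ have the same state for the relation $y=F^+(x)$, then $F^+(x_b)=y_a$, so $a=b$. Thus the number of points is bounded. The same argument, with $y_b\le x_b^-\le x_a$, applies to the values of $F^-$ other than $\min V_u$.
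\end{proof}

\section{Grids capture the lexicographic hierarchy}\label{sec:char}

\subsubsection{Transducers of level one}

\begin{proposition}\label{prop:one}
If $T$ has no $(1,K)$-grid for some $K$, then $T$ has level $1$.
\end{proposition}
\begin{proof}
Assume $K\ge2$ and $n\ge1$. For an interval $I$, let $w_i(I)$ be the largest number of points of $I$ with a common prefix at cut $i$. Let $\sigma_i(x)$ be the least $y$ with $w_i([x,y])\ge K$, or $\max V_u$ if there is none. This is a shift with parameter $i$. Let $X_i$ be a net for it.

For $0<i<n$, let $\Pi_i$ be the partition of $V_u$ into intervals obtained by cutting just before each point of $X_i$. Let $\Pi_n$ have a single class, and let $\Pi_0$ consist of singletons. A unit interval for $\sigma_i$ satisfies $w_i\le K$. By density, $w_i(I)$ is therefore bounded for $I\in\Pi_i$; this also holds for $i=n$, as $w_n=1$.

We claim that a class $I\in\Pi_i$, $i\ge1$, meets boundedly many classes of $\Pi_{i-1}$. The number $w_{i-1}(I)\le|B|\,w_i(I)$ is bounded. For $i=1$ it equals $|I|$, and we are done. Let $i>1$, and work at cut $i-1$. The points of $I$ have boundedly many suffixes. Indeed, points with the same state for the relation $x\in I$ can all be given the same prefix without leaving $I$, so they have at most $w_{i-1}(I)$ suffixes.

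If $I$ meets many classes of $\Pi_{i-1}$, then by sparseness it has large diameter for $\sigma_{i-1}$. It then includes many disjoint intervals, each containing points $l_ar_{a,1}<\dots<l_ar_{a,K}$. There are boundedly many tuples $(r_{a,1},\dots,r_{a,K})$, and $K$ intervals with the same tuple would give a $(1,K)$-grid. This proves the claim.

Define the $i$-th letter of $\kappa(x)$ as the rank of the $\Pi_{i-1}$-class of $x$ among the $\Pi_{i-1}$-classes that meet the $\Pi_i$-class of $x$. Ranks are bounded, so $\kappa$ is definable. For $x<y$, let $i$ be largest such that $\Pi_{i-1}$ separates $x$ from $y$. Then $\kappa(x)$ and $\kappa(y)$ agree after position $i$, and $\kappa(x)$ has the smaller letter at $i$. So $\kappa$ is strictly increasing.
\end{proof}

\subsubsection{Removing one layer of grids}

\begin{lemma}\label{lem:peel}
Let $Z$ be a family without $K$-arrays, whose spans all have at least two points. There is a definable non-decreasing map $\kappa$ from $V_u$ to a lexicographic order such that no fibre of $\kappa$ contains an object of $Z$.
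\end{lemma}
\begin{proof}
Let $\sigma(x)$ be the least $y$ such that $[x,y]$ contains an object of $Z$, or $\max V_u$ if there is none. Let $X$ be a net for this shift, to which we add $\min V_u$ and $\max V_u$. By sparseness there is a constant $e$ such that an interval with $e$ points of $X$ has diameter at least $2$, and so contains an object.

A $(1,eK')$-grid $(x_{a,b})$ with points in $X$ gives a $K'$-array of such intervals, namely $[x_{a,(b-1)e+1},x_{a,be}]$ for $a,b\in[K']$. For large $K'$ this contradicts Lemma~\ref{lem:fill}. By Proposition~\ref{prop:one}, applied to the restriction of $T$ to $X$, there is a definable strictly increasing map $\kappa_0:X\to C^n$ for some ordered alphabet $C$.

For $x\in V_u$, let $v$ be the last point of $X$ with $v\le x$. Let $t$ be least with $x<\sigma^{t+1}(v)$, taking $t=0$ for $x=\max V_u$. By density, $t$ is at most a constant $c$. Obtain $\kappa(x)$ from $\kappa_0(v)$ by pairing its first letter with $t$ and its other letters with $0$. Order $C\times\{0,\dots,c\}$ by the first component and then the second. The map $\kappa$ is definable and non-decreasing. Each fibre is a singleton or lies in some $[w,\sigma(w))$, so it contains no object.
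\end{proof}

\begin{theorem}[Characterizations of level $k$]\label{thm:main}
For an automatic transducer $T$ and $k\ge1$, the following are equivalent:
\begin{enumerate}[(1)]
\item $T$ has a $k$-lexicographic recoding.
\item $T$ is simulated by a $k$-\NMT.
\item For some $K$, the transducer $T$ has no $(k,K)$-grid.
\end{enumerate}
\end{theorem}
\begin{proof}
For $(1)\Rightarrow(2)$, use the construction of~\cite{FLR} on the recoding. The $j$-th machine counts through all values of track $j$ with its marbles, and calls the next machine on each, always in the same state. The DFA at the bottom emits the label if the marbles spell a configuration. Up to constant data, snapshots are then the configurations of the recoding. The implication $(2)\Rightarrow(3)$ is Proposition~\ref{prop:lower}.

We prove $(3)\Rightarrow(1)$ by induction on $k$, with $K\ge2$. The case $k=1$ is Proposition~\ref{prop:one}. For $k>1$, apply Lemma~\ref{lem:peel} to the family of $(k-1,K)$-grids. Let $T_1$ be the transducer whose configurations on input $u\otimes c$ are those of $\kappa^{-1}(c)$, ordered as in $T$. It has no $(k-1,K)$-grid. So it has a definable strictly increasing map $\kappa_1$ to a $(k-1)$-lexicographic order. The map $x\mapsto\kappa(x)\otimes\kappa_1(x)$, with $\kappa_1$ evaluated on input $u\otimes\kappa(x)$, is definable and strictly increasing for the $k$-lexicographic order.
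\end{proof}

This adds a fifth description of $\LEX_k$ to the four of~\cite{FLR}.

\begin{corollary}\label{cor:fun}
For $k\ge1$, a function is in $\LEX_k$ iff it is defined by some word-to-word \MSOSI{} whose grids of depth $k$ have bounded size.
\end{corollary}

\section{Computing the level}\label{sec:compute}

A \emph{counting formula} is an \MSO{} formula with additional atoms $|X|>N$, all occurring positively, where $N$ is a single integer variable. Its negation is a formula of cost monadic logic. Decidability of boundedness for that logic over finite words reads as follows.

\begin{theorem}[Colcombet~\cite{Col13}]\label{thm:cost}
Given a counting sentence, one can decide whether for every $N$ it holds in some finite word.
\end{theorem}

To apply it, we must describe large grids with a number of annotations that does not depend on their size.

\subsubsection{Combs}
A list of words of equal length is a \emph{comb} if the positions can be partitioned into segments, called \emph{teeth}, one for each word, and there are words $\alpha,\gamma$ such that each word agrees with $\alpha$ before its tooth and with $\gamma$ after it. A comb of any length is coded by $\alpha$, $\gamma$, a third word giving each word on its own tooth, and the set of first positions of the teeth.

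Sublists of combs are combs, by merging teeth, and so are projections on tracks. Suppose that the words of a comb are distinct and agree outside a segment $E$. Then at most one tooth lies entirely on each side of $E$. After dropping at most two words, the factors on $E$ therefore form a comb.

\begin{lemma}[Combing]\label{lem:comb}
For every family $Z$ and every $K$ there is $K'$ such that, on every input where $Z$ has a $K'$-array, it has a $K$-array $(\lambda_a\rho_b)$ in which $(\lambda_a)$ and $(\rho_b)$ are combs.
\end{lemma}

\subsubsection{Deciding a given level}

\begin{proposition}\label{prop:fixed}
Given $T$ and $k$, one can decide whether $T$ has level at most $k$.
\end{proposition}
\begin{proof}
We define counting formulas $\psi_m(J)$ on intervals. Let $\psi_0$ be true. Let $\psi_{m+1}(J)$ assert that there are a cut, a comb of prefixes $(\lambda_a)$ and a comb of suffixes $(\rho_b)$, each with more than $N$ teeth, such that:
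\begin{itemize}
\item the $\lambda_a\rho_b$ are pairwise disjoint subintervals of $J$ satisfying $\psi_m$;
\item the order of $\lambda_a\rho_b$ and $\lambda_{a'}\rho_{b'}$ depends only on $(a,a')$ if $a\ne a'$, and only on $(b,b')$ if $a=a'$.
\end{itemize}
Teeth are represented by positions, so this is a counting formula. After renumbering, the intervals include an $(N+1)$-array.

For every $K$ there is $N$ such that an interval satisfying $\psi_m$ contains an $(m,K)$-grid. This follows by induction on $m$ from Lemma~\ref{lem:fill}. Conversely, for every $N$ there is $K$ such that an interval $J$ containing an $(m,K)$-grid satisfies $\psi_m$. For the induction step, note that for fixed $N$ the subintervals of $J$ satisfying $\psi_{m-1}$ form a family, with parameter $J$. The cells of a large grid of depth $m$ form a large array of this family, and Lemma~\ref{lem:comb} provides the combs.

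By Theorem~\ref{thm:main}, the level exceeds $k$ iff $\exists J\,\psi_k(J)$ is satisfiable for every $N$. We conclude by Theorem~\ref{thm:cost}.
\end{proof}

\subsubsection{Deciding whether the level is finite}
Testing $k=1,2,\dots$ does not terminate when the level is infinite. We show that in this case the grids can be taken of a very simple form.

\begin{definition}[Cubes]
An \emph{$(m,K)$-cube} consists of disjoint segments $S_1,\dots,S_{2m}$, with $S_{2j-1}$ to the left of $S_{2j}$ for all $j$, and of configurations $x_{\bar a}$ for $\bar a\in[K]^{2m}$, such that:
\begin{itemize}
\item the $x_{\bar a}$ agree outside the segments, and the factor of $x_{\bar a}$ on $S_j$ depends only on $a_j$;
\item $x_{\bar a}<x_{\bar b}$ if $a_j<b_j$ for the least $j$ with $a_j\ne b_j$.
\end{itemize}
It is \emph{combed} if the $K$ factors on each segment form a comb. It is a \emph{mirror cube}, respectively a \emph{swap cube}, if from left to right the segments are
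\begin{align*}
&S_1,S_2,\ S_3,S_4,\ \dots,\ S_{2m-1},S_{2m}, \quad\text{respectively}\\
&S_{2m-1},S_{2m},\ \dots,\ S_3,S_4,\ S_1,S_2.
\end{align*}
\end{definition}

An $(m,K)$-cube is an $(m,K)$-grid, with cuts between $S_{2j-1}$ and $S_{2j}$. To go from grids to cubes we need the next lemma. An interval is \emph{$N$-rich in $Z$} if it contains an object of $Z^{N,N}$.

\begin{lemma}[Localisation]\label{lem:local}
For every family $Z$ and every $N$ there is $N'$ such that the following hold whenever $J$ is $N'$-rich in $Z$.
\begin{enumerate}[(1)]
\item If a given track marks one position in each object, then for some $p$ the interval $J$ is $N$-rich in the objects that mark $p$.
\item For every cut, $J$ is $N$-rich in the objects with some fixed prefix, or in the objects with some fixed suffix.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cubes}
For all $m,K$ there is $N$ such that every interval that is $N$-rich in $V$ contains a combed $(m,K)$-cube.
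\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $Z$ be the family of combed $(m,2K)$-cubes. For each segment and each of its values, two tracks mark the ends of the corresponding tooth. By the induction hypothesis and Corollary~\ref{cor:fill}, an interval $J$ that is rich enough in $V$ is as rich in $Z$ as we wish.

Apply Lemma~\ref{lem:local}(1) to each mark in turn. We may then assume that all objects have the same teeth, assigned to the same values. The cuts at the ends of the teeth divide the input into boundedly many pieces. Apply Lemma~\ref{lem:local}(2) at these cuts from left to right, stopping if a suffix becomes fixed. Now $J$ is still as rich as we wish in a family of objects that agree outside one piece $E$. By Lemma~\ref{lem:comb}, $J$ contains a $K$-array $(z_{a,b})$ of these objects, whose cut divides $E$ into segments $E_1,E_2$, and whose factors on $E_1$ and on $E_2$ form combs.

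The piece $E$ is disjoint from all the $S_j$, or is a tooth of one of them. In the second case, at least $K$ other teeth of that $S_j$ lie on one side of $E$. Keep $K$ such values. They agree on $E$ and beyond it, so we can shrink $S_j$ to its part on that side. In every other segment keep any $K$ values.

Each $z_{a,b}$ is now a combed $(m,K)$-cube whose segments avoid $E$. Its point with index $\bar a$ depends only on $a$ in $E_1$, only on $b$ in $E_2$, and only on $\bar a$ elsewhere. These points are ordered by $(a,b,\bar a)$. They form a combed $(m+1,K)$-cube with segments $E_1,E_2,S_1,\dots,S_{2m}$.
\end{proof}

\begin{theorem}[Two obstructions]\label{thm:cubes}
An automatic transducer has infinite level iff for every $N$ it has an $(N,N)$-cube that is a mirror cube or a swap cube. These cubes can be taken combed.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, the level is infinite iff there are $(N,N)$-grids for all $N$. Cubes are grids, which gives one direction. For the other, Lemma~\ref{lem:cubes} gives a combed $(m,N)$-cube with $m$ as large as we wish; assume $N\ge2$.

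Let $y_j$ be its point with $a_j=2$ and all other indices equal to $1$. Then $y_{2m}<\dots<y_1$. Given a cut, consider the $j$ such that the cut separates $S_{2j-1}$ from $S_{2j}$. The corresponding points $y_{2j-1}$ share their suffix, the points $y_{2j}$ share their prefix, and they alternate. By Lemma~\ref{lem:inter} there are at most $s+1$ such $j$.

Let $H_j$ be the least segment including $S_{2j-1}\cup S_{2j}$. Each position thus belongs to at most $s+2$ of the $H_j$, so at least $m/(s+2)$ of them are pairwise disjoint. By the Erd\H{o}s--Szekeres theorem, for large $m$ there are $N$ of these whose locations increase with $j$, or decrease with $j$. Fixing the indices of all other segments leaves a combed mirror or swap cube.
\end{proof}

\begin{theorem}[The level is computable]\label{thm:compute}
Given a word-to-word \MSOSI, one can compute its level in $\{1,2,\dots,\infty\}$. If the level is a finite $k$, one can compute a $k$-lexicographic recoding and a simulating $k$-\NMT.
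\end{theorem}
\begin{proof}
The condition of Theorem~\ref{thm:cubes} is captured by a counting sentence. It guesses disjoint segments grouped in more than $N$ consecutive pairs, a comb with more than $N$ teeth on each segment, and the letters outside the segments. As the segments are disjoint, this takes a fixed number of annotations. A choice of one tooth per segment is a set of positions, and determines an annotation. The sentence states that distinct choices give distinct configurations, whose order depends only on the two teeth chosen in the most significant segment where they differ. Significance is either the mirror order or the swap order, and both are \MSO{} definable.

By Theorem~\ref{thm:cost} we can therefore decide whether the level is infinite. If it is finite, Proposition~\ref{prop:fixed} finds its value $k$. We then enumerate automata until one defines a strictly increasing map to a $k$-lexicographic order, which is an \MSO{} property. The proof of Theorem~\ref{thm:main} turns this recoding into a $k$-\NMT.
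\end{proof}

Over a unary alphabet, total automatic transducers correspond to automatic presentations in which shorter names come first~\cite{FLR}. We obtain the following for the presentations considered in~\cite{Bar08,FLR}.

\begin{corollary}
Given such a presentation of an $\omega$-word, one can decide whether a length-preserving regular bijection turns it into a $k$-lexicographic presentation for some $k$, and compute the least such $k$.
\end{corollary}

\section{Discussion}\label{sec:disc}

\subsubsection{Functions without origins}
The least $k$ with $f\in\LEX_k$ is the minimum of the levels of all transducers that define $f$. It can be smaller than the level of a given one. If every configuration of Example~\ref{ex:mirror} is labelled $a$, the function $u\mapsto a^{2^{|u|}}$ is in $\LEX_1$, although the transducer has infinite level. Corollary~\ref{cor:fun} characterizes this minimum but does not compute it. The question of~\cite{FLR} for functions without origins thus remains open. An answer will have to combine grids with equalities between output words, which our arguments never inspect.

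\subsubsection{Complexity and extensions}
We have not determined the complexity of computing the level. It would also be interesting to know whether definable nets exist over input trees, and whether similar patterns describe the extensions of $\LEX$ proposed in~\cite{FLR}.

\appendices

\section{Omitted proofs of Section~\ref{sec:compute}}

\subsubsection{Proof of Lemma~\ref{lem:comb}}
A \emph{chain} of a family $Z$ is a sequence of objects $z_1\ll\dots\ll z_t$. We first treat chains, and then arrays. Assume $K\ge2$.

\begin{lemma}\label{lem:half}
There is an increasing function $h$ such that, given a chain of length $h(t)$ and a cut, one can combine its prefixes and suffixes into a chain of length $t$ with a common suffix or a common prefix.
\end{lemma}
\begin{proof}
Write $z_a=\lambda_a\rho_a$ and $z(a,b)=\lambda_a\rho_b$. Passing to a subchain, all $\lambda_a$ have the same state for $Z$, so all $z(a,b)$ are objects. Take a morphism recognising $z\ll z'$ and $\lo(z)\le\lo(z')$. By Ramsey's theorem we may assume that, for $a\ne a'$, the types of $\lambda_a\otimes\lambda_{a'}$ and $\rho_a\otimes\rho_{a'}$ depend only on whether $a<a'$. Then $z(a,b)\ll z(a',b')$ whenever $a<a'$ and $b<b'$.

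If $\lo(z(1,2))\le\lo(z(2,1))$, then for all $a$,
\[
\hi(z(a,1))<\lo(z(a+1,2))\le\lo(z(a+2,1)).
\]
So $z(1,1),z(3,1),\dots$ is a chain. Otherwise, symmetrically, $z(1,1),z(1,3),\dots$ is a chain.
\end{proof}

\begin{lemma}\label{lem:chaincomb}
On every input where $Z$ has a sufficiently long chain, it has a chain of length $K$ that is a comb.
\end{lemma}
\begin{proof}
Let $A$ be the alphabet of $Z$. Let $\ell(j)$ be the largest length of a chain with a common suffix at cut $j$. Then $\ell(0)=1$, $\ell(n)$ is large, and $\ell(j)\le\ell(j+1)\le|A|\,\ell(j)$. Put $j_0=0$, and let $j_a$ be the least cut with $\ell(j_a)\ge h(\ell(j_{a-1})+K)$. The value $\ell(j_a)$ is bounded in terms of $a$. Hence as many of these cuts exist as we wish, if $\ell(n)$ is large enough.

Apply Lemma~\ref{lem:half}, at cut $j_{a-1}$, to a chain witnessing $\ell(j_a)$. The result is too long to have a common suffix at $j_{a-1}$. So there is a chain $C_a$ of length $K$ with a common prefix $l_a$ at $j_{a-1}$ and a common suffix $r_a$ at $j_a$.

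Call type of a factor $v$ the type of $v\otimes v$ for the relation $\ll$ on $Z$. Replace $l_a$ by the least word of the same length and type, in dictionary order. Then $C_a$ is still a chain. Every prefix of $l_a$ is now least for its length and type, and so is determined by them. Treat $r_a$ in the same way, reading from the right.

Colour each pair $a<b$ by the type of $l_b$ up to cut $j_a$ and the type of $r_a$ after cut $j_b$. Take a monochromatic set $a_0<\dots<a_{2K}$. For $q\in[K]$, the objects of $C_{a_{2q-1}}$ agree with $l_{a_{2K}}$ up to cut $j_{a_{2q-2}}$, and with $r_{a_0}$ after cut $j_{a_{2q}}$. So any choice of one object from each of these $K$ chains is a comb.

It remains to choose disjoint spans. Among the first objects of the chains, pick one with least $\hi$. Discard its chain and the first object of every other chain. All remaining objects come after the chosen one, and we repeat.
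\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comb}]
Take a large array at cut $i$. Let $J_a$ be the least interval containing row $a$. The $J_a$ are disjoint and share their suffix. Let $Y$ be the family, with parameter $i$, of chains of length $K$ in $Z$ that have a common prefix and whose suffixes form a comb.

Apply Lemma~\ref{lem:chaincomb}, with $K+2$ in place of $K$, to the objects contained in $J_a$ that have the prefix of row $a$. It shows that $J_a$ contains some $y_a\in Y$. Keep many rows for which $J_a\otimes y_a$ has the same state at $i$, for the relation ``$y\in Y$ and $J$ contains $y$''. We can then give all these $y_a$ the same suffix without leaving $Y$ or $J_a$. They form a long chain.

Apply Lemma~\ref{lem:chaincomb} in the same way to the objects of $Y$ with this suffix. We get a chain of $K$ of them whose prefixes form a comb. Its members are the rows of the required array.
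\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:local}}
Put $K=N$. In both parts, ``rich'' means rich in $Z$. We descend $h$ times from an array to one of its entries, starting from an object of $Z^{N',N'}$ in $J$. This gives spans $I_0\supseteq\dots\supseteq I_h$. We then bound $h$ by a constant that does not depend on $N'$, which is a contradiction for large $N'$.

\begin{proof}[Proof of (1)]
Let $Y_m$ be the family of objects of $Z^{m,K}$ whose components in $Z$ all mark the same position. We show by induction on $m$ that every sufficiently rich interval contains an object of $Y_m$. This is clear for $m=0$. Suppose it holds for $m-1$, and that $J$ contains no object of $Y_m$.

Let $P(I)$ be the set of positions marked by the objects of $Y_{m-1}$ contained in $I$. For large $N'$, it is nonempty for all cells met in the descent. By Lemma~\ref{lem:fill}, no position belongs to $P(C)$ for all cells $C$ of a large array in $J$.

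Let $\mu_t=\min P(I_t)$ and $\nu_t=\max P(I_t)$. By the bipartite Ramsey theorem, the array with span $I_t$ has a large subarray of cells $C_{a,b}=\lambda_a\rho_b$ such that no $P(C_{a,b})$ contains $\mu_t$ or $\nu_t$. Consider types for the relation $p\in P(I)$, on factors not containing $p$. In the subarray, choose $a<a'$ such that $\lambda_a,\lambda_{a'}$ have the same type, and $b<b'$ such that $\rho_b,\rho_{b'}$ have the same type. A position of $P(C_{a,b})$ is in $P(C_{a,b'})$ if it is left of the cut, and in $P(C_{a',b})$ otherwise. Put $I_{t+1}=C_{a,b}$. Then
\[
\mu_t<\mu_{t+1}\le\nu_{t+1}<\nu_t,
\]
and every position of $P(I_{t+1})$ is also marked in a later cell within $I_t$.

Fix $x\in I_h$, and let $e(p)$ be the least $y$ with $p\in P([x,y])$. For $0<t<h$ and $p\in\{\mu_t,\nu_t\}$ we get
\[
\max I_{t+1}<e(p)\le\max I_{t-1}.
\]
Hence $e(\mu_t)>e(\nu_{t+2})>e(\mu_{t'})$ whenever $0<t$ and $t+4\le t'<h$. The relation $e(p)>e(p')$ is definable with parameter $x$. The cut $\mu_h$ separates all these $\mu_t$ from all these $\nu_t$. At this cut, the prefixes marking $p=\mu_1,\mu_5,\mu_9,\dots$ therefore have distinct states. This bounds $h$.
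\end{proof}

\begin{proof}[Proof of (2)]
Let $L_m$ and $R_m$ be the families of objects of $Z^{m,K}$ whose components in $Z$ have a common prefix, respectively a common suffix, at the given cut. We show by induction on $m+m'$ that every sufficiently rich interval contains an object of $L_m$ or of $R_{m'}$. This is clear if $m=0$ or $m'=0$.

Suppose that $J$ contains neither. By the induction hypothesis for $(m-1,m')$ and $(m,m'-1)$, every cell met in the descent contains an object of $L_{m-1}$ and one of $R_{m'-1}$. Let $P(I)$ be the set of common prefixes of the objects of $L_{m-1}$ in $I$. Let $Q(I)$ be the set of common suffixes of the objects of $R_{m'-1}$ in $I$.

Let $C$ be the last cell of the array with span $I_t$, and choose $l_t\in P(C)$ and $r_t\in Q(C)$. Suppose every cell $C'$ had $l_t\in P(C')$ or $r_t\in Q(C')$. The bipartite Ramsey theorem and Lemma~\ref{lem:fill} would then give an object of $L_m$ or $R_{m'}$ in $J$. So some cell has neither property. Take it as $I_{t+1}$; it comes before $C$.

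Fix $x\in I_h$. Let $e(l)$ be the least $y$ with $l\in P([x,y])$, and $e'(r)$ the least $y$ with $r\in Q([x,y])$. Both $e(l_t)$ and $e'(r_t)$ lie in $(\max I_{t+1},\max I_t]$. Hence $e(l_t)>e'(r_{t+1})>e(l_{t'})$ whenever $t+2\le t'<h$. The condition $e(l)>e'(r)$ is a definable property of the annotation $lr$, with $x$ and the cut as parameters. The prefixes $l_0,l_2,l_4,\dots$ have distinct states for it. This bounds $h$.
\end{proof}

\end{document}
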